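\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem \ref{thmmain}}
\newtheorem*{repsplit}{Theorem \ref{thmsplit}}
\newtheorem*{repclass}{Theorem \ref{thmclass}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pnum}{\begin{enumerate}[topsep=2pt,itemsep=0pt,label={\normalfont(\roman*)}]}{\end{enumerate}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
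\newcommand{\fn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\naka}{\mathsf{N}}
\newcommand{\trc}{\mathsf{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Proj}{\operatorname{\mathsf{Proj}}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\spr}[1]{\langle #1\rangle}
\newcommand{\rd}[1]{{}^{\vee}\!#1}

\title{The Nakayama Trace of a Cell in a Braided Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The Nakayama functor of a finite tensor category produces a twisted modified trace on the ideal of projective objects. We prove that, in the presence of a braiding, the ideal generated by an \emph{arbitrary} indecomposable object $X$ carries such a trace. This ideal is mapped onto the projective objects of a tensor category $\cC_X$, and the Nakayama trace of $\cC_X$ pulls back to a twisted modified trace that is non-zero on $X$ and has a universal property. The result holds for all braided pseudo-tensor categories of moderate growth, in any characteristic, and without finiteness assumptions on the ideal. Neither the braiding nor the growth condition can be dropped. As applications, we classify the reduced modified traces on every tensor ideal, identify the traces of ambidextrous simple objects as Nakayama traces, and attach a trace field theory to every unimodular cell.
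\end{abstract}

\section{Introduction and summary}

A \emph{modified trace} on a tensor ideal of a rigid monoidal category is a family of linear forms on endomorphism spaces that is cyclic and compatible with partial traces \cite{gkp,gpv}. For one particular ideal, these traces have a conceptual origin. A finite tensor category $\cC$ over an algebraically closed field $k$ has a right Nakayama functor
\[
\naka M=\int^{Y\in\cC}\cC(M,Y)^*\otimes Y\;\cong\; D^{-1}\otimes M^{\vee\vee},
\]
where $D$ is the distinguished invertible object \cite{fss}, and this functor comes with linear forms
\begin{equation}\label{eqsw}
\trc_P:\cC(P,\naka P)\longrightarrow k\qquad\text{for }P\in\Proj\cC .
\end{equation}
Schweigert and Woike prove in \cite[Theorem~3.6]{sw} that \eqref{eqsw} is cyclic and non-degenerate and has the partial trace property. Shibata and Shimizu obtained this independently, together with uniqueness and a version for module categories \cite{ss1}. The theory has since been extended to tensor categories that have enough projective objects but are not finite \cite{ss2,shimizu}.

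All these results concern projective objects. Modified traces also occur on many other ideals, for example for Lie superalgebras, for finite groups in positive characteristic and for tilting modules \cite{gkp,gkp2,hw}. In this article we show that Nakayama functors account for these ideals as well, provided that one uses the Nakayama functor of a different tensor category.

We work with \emph{pseudo-tensor categories}: linear, additive, idempotent complete, rigid monoidal categories with finite-dimensional morphism spaces and $\End(\one)=k$. Following \cite{ep}, we say that such a category has \emph{moderate growth} if for every object $Y$ there is an $n$ with
\[
\dim\End(Y^{\otimes n})<n!\ .
\]
Every finite tensor category has moderate growth, since $\dim\End(Y^{\otimes n})\le\operatorname{FPdim}(Y)^{2n}$. So do the categories of finite-dimensional modules, or of tilting modules, over groups, supergroups and quantum groups.

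Suppose that $\cC$ is braided and that $X\in\cC$ is indecomposable. We write $\cI_X$ for the tensor ideal generated by $X$. The \emph{cell} of $X$ is the set of isomorphism classes of indecomposable objects generating this same ideal. There is a largest tensor ideal of morphisms that does not contain $\id_X$, and we call it $\fn_X$.

\begin{repmain}
Let $\cC$ be a braided pseudo-tensor category of moderate growth and $X\in\cC$ indecomposable. There are a braided tensor category $\cC_X$ with enough projective objects and a braided monoidal functor $F:\cC\to\cC_X$ with the following properties.
\begin{pnum}
\item The kernel of $F$ is $\fn_X$. The functor $F$ is full on morphisms from or to objects of $\cI_X$, and it maps the cell of $X$ bijectively to the indecomposable projective objects of $\cC_X$.
\item The Nakayama functor of $\cC_X$ is $\naka\cong D_X^{-1}\otimes-^{\vee\vee}$ for an invertible object $D_X$. Its trace $\trc^X_P:\cC_X(FP,\naka FP)\to k$, for $P\in\cI_X$, is a twisted modified trace on $\cI_X$. It is non-degenerate on $\cC_X$, and its negligible morphisms in $\cC$ are exactly those in $\fn_X$.
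\item Every twisted modified trace on $\cI_X$ for which $\fn_X$ is negligible arises from $\trc^X$ through a unique morphism of twists. The untwisted ones form a vector space of dimension one if $D_X\cong\one$, and of dimension zero otherwise.
\end{pnum}
\end{repmain}

If $\cC$ is a finite tensor category and $X$ is projective, then $\cC_X=\cC$ and $\trc^X$ is the trace \eqref{eqsw}. If $X=\one$, then $\cC_X$ is the semisimplification of $\cC$ and $\trc^X$ is the quantum trace. The theorem treats all the cells between these two extremes. The projective case needs no braiding, and we recover it in that generality in Remark~\ref{remsw}. For other cells, both hypotheses are needed: without a braiding, the theorem fails even for finite tensor categories (Proposition~\ref{propsharp}).

The main step is the following splitting property.

\begin{repsplit}
Under the same hypotheses, $P\otimes f$ is a split morphism in $\cC/\fn_X$ for every $P\in\cI_X$ and every morphism $f$.
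\end{repsplit}

For \emph{finite} cells, this property and the existence of $\cC_X$ are known by a theorem of Coulembier, Etingof and Ostrik \cite[Theorem~2.4.1(2)]{ceo}, which builds on \cite{stroinski,kmmz} and is applied in \cite{newton,ou}. The cell of the unit is treated by Etingof and Penneys \cite{ep}. For symmetric categories in characteristic zero, O'Sullivan's results \cite{os} give a faithful functor from $\cC/\fn_X$ to a tensor category. We remove the finiteness assumption for all braided categories of moderate growth and in every characteristic. To do so, we use a linear relation among $n!$ braids. This idea is due to \cite{ep}, and McRae \cite{mcrae} has extended it to prove rigidity of non-semisimple r-categories. Our new ingredient is Proposition~\ref{propgeneric}: a relation of minimal length can be rearranged into a splitting of $f$, up to a non-zero tensor factor.

A first consequence concerns quantum groups at roots of unity. Ostrik and Utiralova expect that the tensor categories attached in \cite{ceo} to distinguished nilpotent elements have counterparts for all nilpotent elements \cite[Section~1.3]{ou}. Corollary~\ref{cortilt} and Remark~\ref{remou} construct them.

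We then pass from $\cI_X$ to arbitrary ideals. We call a cell \emph{unimodular} if $D_X\cong\one$. We call a modified trace \emph{reduced} if a morphism $f$ is negligible whenever $f\otimes f$ is.

\begin{repclass}
Let $\cI$ be any tensor ideal in a braided pseudo-tensor category of moderate growth. The reduced modified traces on $\cI$ are exactly the sums $\sum_c\lambda_c\trc^c$. Here $c$ runs over the unimodular cells that are maximal in $\cI$, $\trc^c$ is the Nakayama trace of $c$, and the scalars $\lambda_c$ are arbitrary and uniquely determined.
\end{repclass}

If $\End(V)=k$, then every modified trace on $\cI_V$ is reduced (Corollary~\ref{corambi}). Hence the traces built in \cite{gkp} from ambidextrous simple objects are all Nakayama traces. For non-reduced traces we have only the formal description in Proposition~\ref{propuniv}. In the last section, we extend the trace field theory of \cite{sw} to unimodular cells and evaluate its handle elements.

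\paragraph{Conventions.}
The field $k$ is algebraically closed and of arbitrary characteristic. Categories and functors are $k$-linear, pseudo-tensor categories are essentially small, and we suppress associators. Pseudo-tensor categories are Krull--Schmidt. A \emph{tensor category} is an abelian pseudo-tensor category whose objects have finite length.

As in \cite{egno}, the left dual of $Y$ comes with $d_Y:Y^\vee\otimes Y\to\one$ and $b_Y:\one\to Y\otimes Y^\vee$, and $\rd Y$ is the right dual. For $f:Y\to Z$ we put
\[
\widehat f:=(f\otimes Y^\vee)\,b_Y:\ \one\longrightarrow Z\otimes Y^\vee .
\]
In a braided category, $\rd Y\cong Y^\vee$ and $Y^{\vee\vee}\cong Y$ as objects. A morphism $g$ is \emph{split} if $g=ghg$ for some $h$. In an idempotent complete category, this means that $g$ is a projection onto a direct summand followed by an inclusion of a direct summand.

\section{Traces on tensor ideals}

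In this section $\cC$ is a pseudo-tensor category, at first without braiding. A \emph{right ideal} is a full subcategory $\cI$ closed under direct sums, retracts and the functors $-\otimes Y$. The twist that we will need on $\cI$ is not always an object of $\cC$, so we allow it to be a presheaf.

\begin{definition}\label{deftrace}
A \emph{twist} on $\cI$ is a functor $T$ from $\cI^{\mathrm{op}}$ to vector spaces. We write $s\circ g$ for $T(g)(s)$. A \emph{$T$-twisted modified trace} is a family of linear maps $\trc_P:T(P\otimes P^\vee)\to k$, for $P\in\cI$, with the following two properties.
\begin{pnum}
\item Cyclicity: for $g:Q\to P$ in $\cI$ and $s\in T(P\otimes Q^\vee)$,
\[
\trc_Q\big(s\circ(g\otimes Q^\vee)\big)=\trc_P\big(s\circ(P\otimes g^\vee)\big).
\]
\item Partial trace property: for $P\in\cI$, $Y\in\cC$ and $s\in T(P\otimes Y\otimes Y^\vee\otimes P^\vee)$,
\[
\trc_{P\otimes Y}(s)=\trc_P\big(s\circ(P\otimes b_Y\otimes P^\vee)\big).
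\]
\end{pnum}
For $T=\cC(-,\one)$ we speak of an \emph{untwisted} modified trace, or just a \emph{modified trace}.
\end{definition}

Suppose that $T=\cA(F-,S)$ for a monoidal functor $F:\cC\to\cA$ and an object $S\in\cA$. By duality, $\trc_P$ is then a linear form on $\cA(FP,S\otimes FP^{\vee\vee})$, and (i) and (ii) become the cyclicity and the partial trace property of \cite[Lemma~2.5 and Proposition~3.5]{sw}. In particular, an untwisted trace consists of linear forms on the spaces $\cC(P,P^{\vee\vee})$. Given a pivotal structure, it is a right modified trace in the usual sense.

The next statement is elementary. Closely related descriptions appear in \cite{ss1}, and in terms of skein modules in \cite{cgp}.

\begin{proposition}\label{propuniv}
The formula $\trc_P(s)=\spr{s,b_P}$ defines a bijection between $T$-twisted modified traces on $\cI$ and families of bilinear maps
\[
\spr{-,-}:T(Q)\times\cC(\one,Q)\to k\quad(Q\in\cI)\qquad\text{with}\qquad\spr{s\circ g,a}=\spr{s,ga}.
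\]
Equivalently, $T$-twisted modified traces are natural transformations $T\to\cC(\one,-)^*|_\cI$.
\end{proposition}

\begin{proof}
Given the pairings, cyclicity follows from $(g\otimes Q^\vee)b_Q=(P\otimes g^\vee)b_P$. The partial trace property follows from $b_{P\otimes Y}=(P\otimes b_Y\otimes P^\vee)b_P$. Since $(Q\otimes a^\vee)b_Q=a$, the pairings can be recovered from the trace by
\begin{equation}\label{eqpair}
\spr{s,a}=\trc_Q\big(s\circ(Q\otimes a^\vee)\big).
\end{equation}

Conversely, let $\trc$ be a trace and define pairings by \eqref{eqpair}. For $g:Q\to P$, $s\in T(P)$ and $a:\one\to Q$, cyclicity applied to $s\circ(P\otimes a^\vee)$ gives $\spr{s\circ g,a}=\spr{s,ga}$. Finally, let $s\in T(P\otimes P^\vee)$. We have $b_P^\vee=d_{P^\vee}$. The partial trace property for $Y=P^\vee$ and a zigzag identity therefore give
\[
\spr{s,b_P}=\trc_{P\otimes P^\vee}\big(s\circ(P\otimes P^\vee\otimes d_{P^\vee})\big)
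=\trc_P\big(s\circ(P\otimes P^\vee\otimes d_{P^\vee})(P\otimes b_{P^\vee}\otimes P^\vee)\big)=\trc_P(s).\qedhere
\]
\end{proof}

\begin{remark}\label{remsw}
Let $\cC$ be any finite tensor category and $\cI=\Proj\cC$. Then $\cC(\one,Q)^*\cong\cC(Q,\naka\one)=\cC(Q,D^{-1})$, naturally in $Q\in\cI$. Proposition~\ref{propuniv} turns this isomorphism into a non-degenerate modified trace on the spaces $\cC(P,D^{-1}\otimes P^{\vee\vee})$, and shows that such a trace is unique up to a scalar. This recovers \cite[Theorem~3.6]{sw}. For other ideals, the difficulty is to represent the twist by an object of a tensor category.
\end{remark}

From now on, $\cC$ is braided. Right ideals are then two-sided, and we call them \emph{tensor ideals}. They are closed under duals, because $P^\vee$ is a retract of $P^\vee\otimes P\otimes P^\vee$.

A \emph{morphism ideal} is a family of subspaces of the morphism spaces that is closed under composing and tensoring with arbitrary morphisms. Thanks to the braiding and to direct sums, the morphism ideal $(f)$ generated by $f$ consists of the morphisms $v\,(W\otimes f)\,w$. By the zigzag identities, $(f)=(\widehat f)=(f^\vee)$.

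\begin{definition}
Let $\trc$ be a $T$-twisted modified trace on $\cI$. We denote by $\fn_\trc$ the largest morphism ideal with $\spr{s,a}=0$ for all $Q\in\cI$, $s\in T(Q)$ and $a\in\fn_\trc(\one,Q)$. Its elements are called \emph{negligible}.
\end{definition}

The largest such ideal exists because the condition is stable under sums of ideals.

\begin{lemma}\label{lemneg}
\begin{pnum}
\item Let $f:Y\to Z$ with $Y$ or $Z$ in $\cI$. Then $f\in\fn_\trc$ if and only if $\spr{s,\widehat f\,}=0$ for all $s\in T(Z\otimes Y^\vee)$.
\item Let $\trc$ be untwisted and let $\fn$ be a morphism ideal. Then $\fn\subset\fn_\trc$ if and only if $\trc_P$ vanishes on $\fn(P,P^{\vee\vee})$ for all $P\in\cI$. In this case, we also have $\spr{z,-}=0$ for all $Q\in\cI$ and $z\in\fn(Q,\one)$.
\end{pnum}
\end{lemma}

\begin{proof}
(i) Let $a:\one\to Q$ with $Q\in\cI$. A morphism $\one\to Q'$ in $(a)$ has the form $v(W\otimes a)w=v(w\otimes Q)a$, so it factors through $a$. Hence $\spr{-,a}=0$ implies $(a)\subset\fn_\trc$. The converse holds by definition. Now take $a=\widehat f$.

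(ii) For $\varphi:P\to P^{\vee\vee}$ we have $\trc_P(\varphi)=\spr{d_{P^\vee},\widehat\varphi}$, which vanishes for $\varphi\in\fn_\trc$. Conversely, \eqref{eqpair} gives $\spr{z,a}=\trc_Q(\varphi)$, where $\varphi:Q\to Q^{\vee\vee}$ corresponds to $z\otimes a^\vee$ by duality. This morphism $\varphi$ lies in $\fn$ as soon as $z$ or $a$ does.
\end{proof}

\section{Cells and the splitting of morphisms}\label{seccells}

We fix an indecomposable object $X$ of the braided pseudo-tensor category $\cC$. The ideal $\cI_X$ consists of the retracts of the objects $X\otimes Y$. Let $\fn_X$ be the collection of those morphisms $f$ for which every endomorphism of $X$ in $(f)$ lies in the radical of the local algebra $\End(X)$. This is a morphism ideal, and it contains every morphism ideal that does not contain $\id_X$. In particular, it depends only on the cell of $X$. We put
\[
\bC:=\cC/\fn_X ,
\]
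and we let $\cJ\subset\bC$ be the tensor ideal generated by $X$.

Idempotents lift along surjections of finite-dimensional algebras, so $\bC$ is again a braided pseudo-tensor category. It has moderate growth if $\cC$ does. The first two lemmas below are standard; compare \cite[Section~2.3]{ceo} and \cite{coulembier}. The object $E$ in Lemma~\ref{lemduflo} is a Duflo object in the sense of \cite{mm} and \cite[Appendix~A]{ceo}.

\begin{lemma}\label{lemquot}
\begin{pnum}
\item An indecomposable object $Q\in\cC$ is non-zero in $\bC$ if and only if $X\in\cI_Q$. The quotient functor identifies the cell of $X$ with the set of isomorphism classes of indecomposable objects of $\cJ$.
\item Every non-zero morphism ideal of $\bC$ contains $\id_P$ for all $P\in\cJ$.
\end{pnum}
\end{lemma}

\begin{proof}
(i) We have $\id_Q\notin\fn_X$ if and only if an automorphism of $X$ factors through some $W\otimes Q$. This means $X\in\cI_Q$. For such a $Q$, the ideal $\fn_X(Q,Q)$ lies in the radical of $\End(Q)$. Hence $Q$ stays indecomposable, and non-isomorphic such objects stay non-isomorphic. By the Krull--Schmidt property, the indecomposable objects of $\cJ$ are the non-vanishing indecomposable objects of $\cI_X$. These form the cell of $X$.

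(ii) The preimage of the ideal in $\cC$ is strictly larger than $\fn_X$. It therefore contains $\id_X$, and hence the identity of every retract of an object $X\otimes Y$.
\end{proof}

\begin{lemma}\label{lemduflo}
The following statements hold in $\bC$.
\begin{pnum}
\item If $y:Y\to\one$ is non-zero, then every morphism $z:Q\to\one$ with $Q\in\cJ$ factors through $y$.
\item Up to isomorphism, there is exactly one indecomposable $E\in\cJ$ with $\bC(E,\one)\neq0$. This space is spanned by a single morphism $\varepsilon$.
\item For $Q\in\cJ$, the morphism $\varepsilon\otimes Q:E\otimes Q\to Q$ has a section.
\end{pnum}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lemquot}(ii) we can write $\id_Q=v(W\otimes y)w$. Then $z=y\,(zv\otimes Y)\,w$.

(ii) The evaluation $d_X$ is non-zero, so there are an indecomposable $E\in\cJ$ and a non-zero $\varepsilon:E\to\one$. Let $z:Q\to\one$ be a second such morphism. By (i), $z=\varepsilon u$ and $\varepsilon=zv$ for some $u$ and $v$. From $\varepsilon=\varepsilon uv$ we see that $uv$ is not nilpotent, so it is invertible, and $E\cong Q$. Again by (i), $\bC(E,\one)$ is a simple module over the local algebra $\End(E)$. It is therefore one-dimensional.

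(iii) By (i), the evaluation $Q\otimes\rd Q\to\one$ factors through $\varepsilon$. Inserting this factorization into the zigzag identity for $Q$ gives the section.
\end{proof}

We now use the growth condition. The next proposition holds in any linear braided category with $\id_\one\neq0$. The family of $n!$ braids in its proof is the one used in \cite{ep}.

\begin{proposition}\label{propgeneric}
Let $f:Y\to Z$ be a morphism, and assume that $\dim\End(Z^{\otimes n})<n!$ for some $n$. Then there are a non-zero morphism $x:A\to B$ and a morphism $h:A\otimes Z\to B\otimes Y$ such that
\begin{equation}\label{eqgeneric}
x\otimes f=(B\otimes f)\circ h\circ(A\otimes f).
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma_1,\dots,\sigma_{n-1}$ be the generators of the braid group on $n$ strands. For $1\le j\le n$ put $\gamma_j=\sigma_j\sigma_{j+1}\cdots\sigma_{n-1}$, so that $\gamma_n=1$. The permutation underlying $\gamma_j$ sends $n$ to $j$. Let $B(0)$ consist of the empty braid, and define recursively
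\[
B(n)=\{\gamma_j\,(\tau\otimes1)\mid 1\le j\le n,\ \tau\in B(n-1)\},
\]
where $\tau\otimes1$ is $\tau$ with a straight strand added on the right. The set $B(n)$ has $n!$ elements. We let braids act on $Z^{\otimes n}$ and consider the family
\begin{equation}\label{eqfamily}
\big(\beta\circ f^{\otimes n}:Y^{\otimes n}\to Z^{\otimes n}\big)_{\beta\in B(n)} .
\end{equation}
For $n=0$ this family consists of $\id_\one$ and is linearly independent. By assumption it is linearly dependent for some $n$. Choose the smallest such $n$; then $n\ge1$.

Put $A=Y^{\otimes(n-1)}$ and $B=Z^{\otimes(n-1)}$. A non-trivial linear relation in \eqref{eqfamily} has the form
\[
\sum_{j=1}^n\gamma_j\circ(x_j\otimes f)=0,\qquad\text{where}\quad x_j=\sum_{\tau\in B(n-1)}c_{j,\tau}\,\tau\circ f^{\otimes(n-1)}:A\to B .
\]
Some coefficient $c_{i,\tau}$ is non-zero. By the minimality of $n$, the morphism $x:=x_i$ is then non-zero. Composing the relation with $\gamma_i^{-1}$ gives
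\[
x\otimes f=-\sum_{j\ne i}\ \sum_{\tau\in B(n-1)}c_{j,\tau}\ \gamma_i^{-1}\gamma_j(\tau\otimes1)\circ f^{\otimes n}.
\]
None of the braids $\beta=\gamma_i^{-1}\gamma_j(\tau\otimes1)$ on the right has an underlying permutation that fixes $n$. It remains to show that, for each such $\beta$, the morphism $\beta\circ f^{\otimes n}$ has the form of the right-hand side of \eqref{eqgeneric}.

The strand of $\beta$ that ends in position $n$ starts in a position $a\neq n$. Write
\[
f^{\otimes n}=\big(Z^{\otimes(a-1)}\otimes f\otimes Z^{\otimes(n-a)}\big)\circ g\circ(A\otimes f),
\]
where $g$ applies $f$ in all positions other than $a$ and $n$. Let $\beta'$ be the braid $\beta$ with this one strand labeled by $Y$ and all others by $Z$. By naturality of the braiding,
\[
\beta\circ\big(Z^{\otimes(a-1)}\otimes f\otimes Z^{\otimes(n-a)}\big)=(B\otimes f)\circ\beta'.
\]
Thus $\beta\circ f^{\otimes n}=(B\otimes f)\circ\beta'g\circ(A\otimes f)$, as required.
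\end{proof}

\begin{theorem}\label{thmsplit}
Let $\cC$ be a braided pseudo-tensor category of moderate growth and $X\in\cC$ indecomposable. Then $P\otimes f$ is a split morphism in $\cC/\fn_X$ for every $P\in\cI_X$ and every morphism $f$.
\end{theorem}

\begin{proof}
Fix $f:Y\to Z$ in $\bC$. For objects $A$ and $B$, let $\mathfrak a(A,B)$ be the subspace of those $x\in\bC(A,B)$ that satisfy \eqref{eqgeneric} for some $h$. If $h$ works for $x$, then $(u\otimes Y)h(v\otimes Z)$ works for $uxv$, and $W\otimes h$ works for $W\otimes x$. The morphism $x\otimes W$ is obtained from $W\otimes x$ by composing with braidings. Hence $\mathfrak a$ is a morphism ideal of $\bC$.

By Proposition~\ref{propgeneric}, applied in $\bC$, the ideal $\mathfrak a$ is non-zero. By Lemma~\ref{lemquot}(ii) it contains $\id_P$. For $x=\id_P$, equation \eqref{eqgeneric} says that $P\otimes f$ is split.
\end{proof}

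\section{The tensor category of a cell and its Nakayama trace}

We keep the notation of Section~\ref{seccells} and assume moderate growth. The passage from splitting objects to a tensor category is due to Benson, Etingof and Ostrik \cite[Section~2]{beo}; see also \cite{mae}. The construction in \cite{beo} starts from a local finiteness assumption that we do not yet know to hold, so we give a direct proof.

\begin{proposition}\label{propenv}
The category $\cC_X$ of finitely presented presheaves on $\cJ$ is a braided tensor category with enough projective objects. There is a faithful braided monoidal functor $F:\bC\to\cC_X$ that restricts to an equivalence $\cJ\simeq\Proj\cC_X$. It is bijective on morphisms from or to objects of $\cJ$.
\end{proposition}

\begin{proof}
\emph{Step 1: The abelian category.}
Let $f:Y\to Z$ be a morphism in $\bC$. By Theorem~\ref{thmsplit}, $E\otimes f$ has a kernel $K$ that is a direct summand of $E\otimes Y$. In particular, $K\in\cJ$. Let $\kappa:K\to Y$ be the restriction of $\varepsilon\otimes Y$; then $f\kappa=0$.

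Suppose that $g:Q\to Y$ satisfies $Q\in\cJ$ and $fg=0$, and let $s$ be a section of $\varepsilon\otimes Q$. Then $(E\otimes g)s$ factors through $K$, and $(\varepsilon\otimes Y)(E\otimes g)s=g$. So $g$ factors through $\kappa$. In particular, $\cJ$ has weak kernels. By \cite{freyd}, the finitely presented presheaves on $\cJ$ therefore form an abelian category, with kernels and cokernels computed objectwise. Since $\cJ$ is idempotent complete, the projective objects are those of $\cJ$.

Let $\cP$ be the category of all presheaves on $\bC$ with Day convolution. It is braided, its tensor product preserves colimits in each variable, and it contains $\bC$ as a full braided monoidal subcategory. Let $\cA\subset\cP$ be the full subcategory of cokernels of morphisms in $\cJ$. For $M=\coker(P_1\to P_0)$ we have $\cP(M,M')=\ker(M'(P_0)\to M'(P_1))$. Hence restriction to $\cJ$ is an equivalence $\cA\simeq\cC_X$, and we identify these two categories. The subcategory $\cA\subset\cP$ is closed under cokernels, under tensor products, and under tensoring with objects of $\bC$. In particular, $\otimes$ is right exact on $\cA$.

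\smallskip
\emph{Step 2: The unit and the functor $F$.}
Apply Step~1 to $\varepsilon$ to obtain $\kappa:K\to E$. Let $U=\coker\kappa\in\cA$, and let $u:U\to\one$ be induced by $\varepsilon$. By Lemma~\ref{lemduflo}(i) and Step~1, the sequence
\[
\bC(Q,K)\to\bC(Q,E)\to\bC(Q,\one)\to0
\]
is exact for $Q\in\cJ$. Taking $Q=W\otimes\rd Y$, we see that
\[
\bC(W,K\otimes Y)\to\bC(W,E\otimes Y)\to\bC(W,Y)\to0
\]
is exact whenever $W$ or $Y$ lies in $\cJ$. Passing to cokernels, we obtain two facts for $M\in\cA$ and $Y\in\bC$:
\begin{enumerate}[topsep=2pt,itemsep=0pt,label=(\alph*)]
\item $u\otimes M$ is an isomorphism, and by the braiding so is $M\otimes u$;
\item $\pi_Y:=u\otimes Y$ induces a bijection $\cP(M,U\otimes Y)\to\cP(M,Y)$.
\end{enumerate}
By (a), $\cA$ is a braided monoidal category with unit $U$. Put $FY:=U\otimes Y$. By (a), the morphism $FY\otimes\pi_Z:FY\otimes FZ\to F(Y\otimes Z)$ is invertible. By (b), it is the only morphism whose composite with $\pi_{Y\otimes Z}$ is $\pi_Y\otimes\pi_Z$. The same uniqueness shows that these isomorphisms are natural and compatible with associators, units and braidings. Thus $F$ is a braided monoidal functor.

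For $Q\in\cJ$ we have $FQ\cong Q$ by (a), and $\cA(FQ,FY)=\bC(Q,Y)$ by (b). Taking duals gives $\cA(FY,FQ)=\bC(Y,Q)$. The kernel of $F$ is a morphism ideal that does not contain $\id_X$, so it is zero by Lemma~\ref{lemquot}(ii).

\smallskip
\emph{Step 3: Rigidity.}
The objects of $\cJ$ have duals in $\cA$ because $F$ is monoidal. Tensoring with them is therefore exact. By Lemma~\ref{lemduflo}(i), $Fd_X:X^\vee\otimes X\to U$ is an epimorphism. Hence every $M\in\cA$ is a quotient of $X^\vee\otimes X\otimes M$, and the exact functor $X\otimes-$ is faithful.

Write $M=\coker(f:P_1\to P_0)$ with $f$ in $\cJ$. By Theorem~\ref{thmsplit},
\begin{equation}\label{eqproj}
X\otimes M=\coker(X\otimes f)\in\cJ .
\end{equation}
So $X\otimes M\otimes-$ is exact. Since $X\otimes-$ reflects exactness, $M\otimes-$ is exact, and by the braiding so is $-\otimes M$.

Let $M'$ be the kernel of $f^\vee:P_0^\vee\to P_1^\vee$ in $\cA$. The evaluation of $P_0$ induces a morphism $d:M'\otimes M\to U$. For $V,W\in\cA$, exactness of the tensor product gives
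\[
\cA(W,V\otimes M')=\ker\big(\cA(W,V\otimes P_0^\vee)\to\cA(W,V\otimes P_1^\vee)\big)
\cong\ker\big(\cA(W\otimes P_0,V)\to\cA(W\otimes P_1,V)\big)=\cA(W\otimes M,V).
\]
This bijection is $\varphi\mapsto(V\otimes d)(\varphi\otimes M)$. Therefore $d$ exhibits $M'$ as a left dual of $M$. Right duals exist by the braiding.

\smallskip
\emph{Step 4: Finiteness.}
Morphism spaces in $\cA$ are finite-dimensional. Let $0=M_0\subsetneq\dots\subsetneq M_r=M$ be a chain of subobjects. The objects $X\otimes(M_i/M_{i-1})$ are non-zero, and they are projective by \eqref{eqproj}. Hence $X\otimes M$ is their direct sum, and $r$ is at most the number of indecomposable summands of $X\otimes M$. So $M$ has finite length. Finally, $E\to U$ is an epimorphism, so $\End(U)$ embeds into $\bC(E,\one)=k$.
\end{proof}

From now on we write $\one$ for the unit of $\cC_X$. Its projective cover is $E$. Let $S$ be the simple top of $\rd E$. Consider the two presheaves $\cC_X(-,S)$ and $\cC_X(\one,-)^*$ on $\cJ$. Both are one-dimensional on $\rd E$ and vanish on all other indecomposable objects; for the second one this follows from $\cC_X(\one,Q)\cong\cC_X(Q^\vee,\one)$ and Lemma~\ref{lemduflo}(ii). Thus both are the simple quotient of the presheaf represented by $\rd E$. We fix an isomorphism between them, that is, a natural perfect pairing
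\begin{equation}\label{eqtheta}
\theta:\cC_X(Q,S)\times\cC_X(\one,Q)\to k\qquad(Q\text{ projective}).
\end{equation}
It is unique up to a scalar. The following description of the Nakayama functor holds in every tensor category with enough projective objects \cite{fss,ss2}. We include the short proof.

\begin{lemma}\label{lemnaka}
The functor $\naka M:=S\otimes M^{\vee\vee}$ is the right Nakayama functor of $\cC_X$: there are isomorphisms $\cC_X(Q,\naka M)\cong\cC_X(M,Q)^*$, natural in $M$ and in the projective object $Q$. The object $S$ is invertible.
\end{lemma}

\begin{proof}
Since $Q\otimes M^\vee$ is projective, \eqref{eqtheta} gives
\[
\cC_X(Q,S\otimes M^{\vee\vee})\cong\cC_X(Q\otimes M^\vee,S)\cong\cC_X(\one,Q\otimes M^\vee)^*\cong\cC_X(M,Q)^* .
\]
Let $L$ be simple. By this formula, $\naka L$ has length $\sum_Q\dim\cC_X(L,Q)$, where $Q$ runs over the indecomposable projective objects. Duality preserves $\cJ$, so these are also the indecomposable injective objects, and the sum equals $1$. For $L=\rd S$, this shows that $S\otimes S^\vee$ is simple. Hence $b_S$ is an isomorphism, and by the braiding $S$ is invertible.
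\end{proof}

\begin{definition}
We put $D_X:=S^\vee$, so that $S=D_X^{-1}$. The cell of $X$ is \emph{unimodular} if $D_X\cong\one$. The \emph{Nakayama trace} of the cell is the family of linear forms
\[
\trc^X_P:\cC_X(FP,\naka FP)\cong\cC_X(FP,FP)^*\xrightarrow{\ \text{evaluation at }\id\ }k\qquad(P\in\cI_X).
\]
\end{definition}

Unimodularity can be tested without constructing $\cC_X$. It is equivalent to $E\cong E^\vee$, and hence to $\bC(\one,E)\ne0$.

\begin{theorem}\label{thmmain}
Let $\cC$ be a braided pseudo-tensor category of moderate growth and $X\in\cC$ indecomposable. There are a braided tensor category $\cC_X$ with enough projective objects and a braided monoidal functor $F:\cC\to\cC_X$ with the following properties.
\begin{pnum}
\item The kernel of $F$ is $\fn_X$. The functor $F$ is full on morphisms from or to objects of $\cI_X$, and it maps the cell of $X$ bijectively to the indecomposable projective objects of $\cC_X$.
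\item The Nakayama functor of $\cC_X$ is $\naka\cong D_X^{-1}\otimes-^{\vee\vee}$ for an invertible object $D_X$. The Nakayama trace $\trc^X$ is a modified trace on $\cI_X$ with twist $T_X=\cC_X(F-,D_X^{-1})$. For $P\in\cI_X$ and $M\in\cC_X$, the pairing
\[
\cC_X(M,\naka FP)\times\cC_X(FP,M)\to k,\qquad(f,g)\mapsto\trc^X_P(fg),
\]
is perfect. The negligible morphisms of $\trc^X$ are exactly those in $\fn_X$.
\item Every $T$-twisted modified trace on $\cI_X$ for which $\fn_X$ is negligible is the pullback of $\trc^X$ along a unique natural transformation $T\to T_X$. The untwisted ones form a vector space of dimension one if $D_X\cong\one$, and of dimension zero otherwise.
\end{pnum}
\end{theorem}

\begin{proof}
We compose the functor of Proposition~\ref{propenv} with $\cC\to\bC$. Then (i) follows from that proposition and Lemma~\ref{lemquot}(i).

(ii) The first statement is Lemma~\ref{lemnaka}. The pairings $\spr{s,a}:=\theta(s,Fa)$ on $T_X(Q)\times\cC(\one,Q)$ satisfy the condition of Proposition~\ref{propuniv}. The corresponding twisted modified trace is $s\mapsto\theta(s,Fb_P)$. By the chain of isomorphisms in the proof of Lemma~\ref{lemnaka}, this is $\trc^X_P$.

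Let $f:M\to\naka FP$ correspond to $s_f:M\otimes FP^\vee\to S$ by duality. Then $\trc^X_P(fg)=\theta(s_f,\widehat g)$. This pairing is perfect because $M\otimes FP^\vee$ is projective.

By construction, $\fn_X$ is negligible. The morphism $\id_X$ is not negligible, because $Fb_X\neq0$ and $\theta$ is perfect. By the maximality of $\fn_X$, it is the full ideal of negligible morphisms.

(iii) By Proposition~\ref{propuniv}, a $T$-twisted trace is a natural transformation $T\to\cC(\one,-)^*$ on $\cI_X$. The ideal $\fn_X$ is negligible if and only if this transformation takes values in the subfunctor $\bC(\one,-)^*$. By (i) and \eqref{eqtheta}, that subfunctor is $T_X$. This proves the first statement.

For $T=\cC(-,\one)$, Lemma~\ref{lemneg}(ii) shows that the transformation factors through $\bC(-,\one)$. So the untwisted traces in question are the morphisms $\bC(-,\one)|_\cJ\to\cC_X(-,S)|_\cJ$ of presheaves on $\cJ$. These are the morphisms $\one\to S$ in $\cC_X$, and both $\one$ and $S$ are simple.
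\end{proof}

If $\cC$ is a braided finite tensor category and $X$ is projective, then $\fn_X=0$. Indeed, for $f\ne0$ the morphism $X\otimes f$ is non-zero and split, with projective image. So $(f)$ contains the identity of a non-zero projective object, and any such object generates $\Proj\cC$. It follows that $\cC_X=\cC$, and $\trc^X$ is the trace \eqref{eqsw}.

The theorem also has consequences that can be stated in $\cC$ alone. For $X=\one$ and representations of a finite group, the following finiteness statement is part of a theorem of Benson and Carlson \cite{bc}.

\begin{corollary}\label{corcartan}
For $P$ and $Q$ in the cell of $X$, let $m_{P,Q}$ be the multiplicity of $E$ as a direct summand of $Q^\vee\otimes P$ in $\cC$. Then $(m_{P,Q})$ is the Cartan matrix of $\cC_X$. In particular, for each $Q$ there are only finitely many $P$ with $m_{P,Q}\neq0$.
\end{corollary}

\begin{proof}
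We have $\cC_X(FP,FQ)\cong\bC(Q^\vee\otimes P,\one)$, and this space has dimension $m_{P,Q}$ by Lemma~\ref{lemduflo}(ii). Its dimension is also the multiplicity of the top of $FP$ in $FQ$, and $FQ$ has finite length.
\end{proof}

\begin{corollary}\label{cortilt}
Let $\cC$ be the braided category of tilting modules of a connected reductive group over $k$, or of a quantum group at a root of unity. Then every cell is unimodular. Thus, for every indecomposable tilting module $X$, the ideal $\cI_X$ carries an untwisted modified trace with $\trc_X\neq0$ that is the Nakayama trace of the unimodular tensor category $\cC_X$.
\end{corollary}

\begin{proof}
Moderate growth follows from $\dim\End(Y^{\otimes n})\le(\dim Y)^{2n}$. The contravariant duality that preserves characters is an anti-equivalence of $\cC$. It respects tensor products, up to their order, and it fixes every tilting module up to isomorphism; see \cite[II.2.12, Chapters~II.E and~II.H]{jantzen}. It therefore permutes the morphism ideals and fixes $\fn_X$. Hence $\bC(\one,E)\cong\bC(E,\one)\neq0$.
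\end{proof}

\begin{remark}\label{remou}
The functor $\bC\to\cC_X$ is an abelian envelope. By \cite[Corollary~4.4.4]{pretop}, a faithful monoidal functor $F$ to a tensor category is an abelian envelope if it satisfies two conditions. First, every object is a quotient of some $FY$. Second, for every $a:FY\to FZ$ there is a $q:Y'\to Y$ such that $Fq$ is an epimorphism and $a\circ Fq$ is in the image of $F$. Both conditions hold here, with $q=\varepsilon\otimes Y$.

For a quantum group, \cite[Section~2.3]{ou} attaches to a nilpotent element $e$ a tensor ideal $\mathcal T_e$ of tilting modules, together with the largest morphism ideal whose vanishing objects are those of $\mathcal T_e$. The ideal $\mathcal T_e$ has a unique cover. So this morphism ideal is $\fn_X$, for any indecomposable $X$ that lies in the cover but not in $\mathcal T_e$. The envelope is obtained there for distinguished $e$, which is exactly the case of a finite cell. The category $\cC_X$ provides it for every $e$.

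Under their assumptions on the root of unity, \cite{ceo,natural} show that these ideals are kernels of functors to tensor categories. What we add is the envelope, with the cell as its indecomposable projective objects. We do not address the further expectation in \cite{ou} that these categories are equivariantizations of finite ones.
\end{remark}

\begin{proposition}\label{propsharp}
Theorem~\ref{thmmain} fails for $X=\one$ if the growth condition is omitted. In characteristic $p\ge5$, it also fails for $X=\one$ in a pivotal finite tensor category without braiding, even if $\cC_X$ and $F$ are not required to be braided.
\end{proposition}

\begin{proof}
Deligne \cite[Section~5.8]{deligne} constructs a symmetric pseudo-tensor category with an endomorphism of square zero and trace one. Nilpotent endomorphisms in a tensor category have trace zero. Hence this category has no braided monoidal functor to a tensor category.

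For the second statement, let $q=-1/2\in\mathbb F_p^\times$, and let $\ell\geq2$ be its order. Let $H$ be the tensor square of the Taft algebra with parameter $q$. It is generated by grouplike elements $g_1,g_2$ and skew-primitive elements $x_1,x_2$. The relations are $g_i^\ell=1$, $x_i^\ell=0$ and $g_ix_i=qx_ig_i$, and generators with different indices commute. The square of the antipode is conjugation by $G=g_1g_2$, so the category of finite-dimensional $H$-modules is pivotal.

Let $Y$ be the module with basis $v,x_1v,x_2v$, where $g_iv=v$ and $x_ix_jv=0$. The vector $v$ generates $Y$ and spans the common fixed space of $g_1$ and $g_2$. Thus $\End(Y)=k$. The two pivotal dimensions of $Y$ are
\[
\operatorname{tr}_Y(G)=1+2q=0\qquad\text{and}\qquad\operatorname{tr}_Y(G^{-1})=1+2q^{-1}=-3\neq0 .
\]
Suppose that $F$ satisfies Theorem~\ref{thmmain}(i) for $X=\one$. Then $F$ is full and its target is semisimple. The non-zero dimension shows that $FY\neq0$, so $FY$ is simple. In a semisimple tensor category, an isomorphism between a simple object and its double dual has non-zero left and right quantum traces \cite[Proposition~4.8.4]{egno}. For the image of the pivotal structure, this contradicts $\operatorname{tr}_Y(G)=0$.
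\end{proof}

The obstruction in the second example is the one that Etingof and Ostrik exclude by hypothesis in their semisimplification theorem \cite[Theorem~2.6]{eo}.

\section{The reduced traces on an arbitrary ideal}

Let $\cC$ be braided and of moderate growth, and let $\cI$ be any tensor ideal. In this section all traces are untwisted. By cyclicity, the trace of a morphism on a direct sum is the sum of the traces of its diagonal components. So a trace is determined by its values on indecomposable objects.

A cell $c\subset\cI$, with representative $X$, is \emph{maximal in $\cI$} if every indecomposable $Q\in\cI$ with $X\in\cI_Q$ belongs to $c$. In this case, Lemma~\ref{lemquot}(i) shows that $F:\cC\to\cC_X$ annihilates the indecomposable objects of $\cI$ outside $c$. In particular, it sends all of $\cI$ to projective objects.

If $c$ is also unimodular, we choose an isomorphism $S\cong\one$. The pairings $\spr{z,a}=\theta(Fz,Fa)$ then define a modified trace $\trc^c$ on all of $\cI$. It extends $\trc^X$ and vanishes on the indecomposable objects outside $c$. Therefore an arbitrary sum $\sum_c\lambda_c\trc^c$ has only finitely many non-zero terms on each object.

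\begin{definition}
A modified trace $\trc$ is \emph{reduced} if $f\otimes f\in\fn_\trc$ implies $f\in\fn_\trc$.
\end{definition}

\begin{lemma}\label{lemreduced}
Let $\trc$ be a reduced modified trace on $\cI$, and let $Q\in\cI$ be indecomposable. If $f:Q\to Y$ is not negligible, then $\id_Q\in(f)$.
\end{lemma}

\begin{proof}
We work in $\cC/\fn_\trc$. There $Q$ is non-zero, so its endomorphism algebra is local, with nilpotent radical $\mathfrak m$. We first note:
\begin{equation}\label{eqnondeg}
\text{for every non-zero $f':Q\to Y'$ there is a $g:Y'\to Q$ with $gf'\neq0$.}
\end{equation}
Indeed, Lemma~\ref{lemneg}(i) gives an $s:Y'\otimes Q^\vee\to\one$ with $\spr{s,\widehat{f'}}\ne0$. The corresponding morphism $g':Y'\to Q^{\vee\vee}$ satisfies $\trc_Q(g'f')\neq0$. So $g'f'$ is not negligible, by Lemma~\ref{lemneg}(ii). Composing $g'$ with an isomorphism $Q^{\vee\vee}\cong Q$ gives $g$.

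By \eqref{eqnondeg}, the ideal $(f)$ contains a non-zero endomorphism of $Q$. Since $\mathfrak m$ is nilpotent, it contains a non-zero $\omega\in\End(Q)$ with $\mathfrak m\omega=0$. As $\trc$ is reduced, $\omega\otimes\omega\neq0$. By duality, the morphism
\[
(\omega\otimes\omega\otimes Q^\vee)(Q\otimes b_Q)=(Q\otimes\widehat\omega)\circ\omega:\ Q\longrightarrow Q\otimes Q\otimes Q^\vee
\]
is non-zero. By \eqref{eqnondeg} there is a $g$ such that $e:=g\circ(Q\otimes\widehat\omega)$ satisfies $e\omega\ne0$. Thus $e\notin\mathfrak m$, so $e$ is an automorphism of $Q$ that lies in $(f)$.

The ideal $\fn_\trc(Q,Q)$ lies in the radical of $\cC(Q,Q)$. Hence any lift of $e$ to $\cC$ is invertible, and we may choose the lift in $(f)$.
\end{proof}

\begin{theorem}\label{thmclass}
Let $\cI$ be any tensor ideal in a braided pseudo-tensor category of moderate growth. The reduced modified traces on $\cI$ are exactly the sums $\sum_c\lambda_c\trc^c$. Here $c$ runs over the unimodular cells that are maximal in $\cI$, and the scalars $\lambda_c$ are arbitrary and uniquely determined.
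\end{theorem}

\begin{proof}
Let $\trc=\sum_c\lambda_c\trc^c$. For $X\in c$ we have $\trc_X=\lambda_c\trc^c_X$ and $\trc^c_X\neq0$, so the coefficients are unique. Write $\fn_c=\fn_X$. We claim that
\[
\fn_\trc=\bigcap_{\lambda_c\neq0}\fn_c .
\]
The inclusion $\supset$ follows from Lemma~\ref{lemneg}(ii). If $\lambda_c\neq0$ and $f\notin\fn_c$, then $\id_X\in(f)$ and $\trc_X\ne0$, so $f\notin\fn_\trc$. This proves the claim. Each $\fn_c$ is the kernel of a monoidal functor to a tensor category, where $f\ne0$ implies $f\otimes f\neq0$. Hence $\trc$ is reduced.

Conversely, let $\trc$ be reduced, and let $Q\in\cI$ be indecomposable with $\trc_Q\neq0$. We first show that the cell $c$ of $Q$ is maximal in $\cI$. Let $Q'\in\cI$ be indecomposable with $Q\in\cI_{Q'}$. Then there is a retraction $W\otimes Q'\to Q$. It is not negligible, since $\id_Q$ is not. By duality, it corresponds to a non-negligible morphism $f:Q'\to\rd W\otimes Q$. Lemma~\ref{lemreduced} gives $\id_{Q'}\in(f)\subset(\id_Q)$. Thus $Q'\in\cI_Q$, and so $Q'\in c$.

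Next we show that $\fn_Q$ is negligible for the restriction of $\trc$ to $\cI_Q$. If not, Lemma~\ref{lemneg}(ii) gives an indecomposable $P\in\cI_Q$ and a $\varphi\in\fn_Q(P,P^{\vee\vee})$ with $\trc_P(\varphi)\ne0$. By Lemma~\ref{lemreduced}, $\id_P\in(\varphi)\subset\fn_Q$. On the other hand, the cell of $P$ is maximal in $\cI$ by the previous paragraph, and $P\in\cI_Q$. So $P\in c$, which means $\id_P\notin\fn_Q$. This is a contradiction.

By Theorem~\ref{thmmain}(iii), the cell $c$ is unimodular, and $\trc$ agrees on $\cI_Q$ with $\lambda_c\trc^c$ for some scalar $\lambda_c$. Put $\lambda_c=0$ for the maximal unimodular cells on which $\trc$ vanishes. Then $\trc$ and $\sum_c\lambda_c\trc^c$ agree on all indecomposable objects of $\cI$, so they are equal.
\end{proof}

\begin{corollary}\label{corambi}
Let $V\in\cC$ satisfy $\End(V)=k$. The ideal $\cI_V$ has a non-zero modified trace if and only if the cell of $V$ is unimodular. In that case, every modified trace on $\cI_V$ is a multiple of the Nakayama trace of $\cC_V$.
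\end{corollary}

\begin{proof}
The space $\cC(V,V^{\vee\vee})$ is spanned by an isomorphism, so $\fn_V(V,V^{\vee\vee})=0$. Let $\trc$ be a modified trace on $\cI_V$, let $P$ be a retract of $V\otimes Y$, and let $\varphi\in\fn_V(P,P^{\vee\vee})$. Cyclicity and the partial trace property express $\trc_P(\varphi)$ as the value of $\trc_V$ on an element of $\fn_V(V,V^{\vee\vee})$. Hence $\trc_P(\varphi)=0$. So $\fn_V$ is negligible by Lemma~\ref{lemneg}(ii), and Theorem~\ref{thmmain}(iii) applies.
\end{proof}

In a ribbon category, such an object $V$ is ambidextrous if and only if $\cI_V$ has a non-zero modified trace \cite[Section~3.3]{gkp}. For moderate growth, ambidexterity of $V$ is therefore the same as unimodularity of the tensor category $\cC_V$.

\section{The trace field theory of a cell}

Let $\cC$ be braided, pivotal and of moderate growth. Let $X$ lie in a unimodular cell, and choose an isomorphism $D_X\cong\one$. By Theorem~\ref{thmmain}(ii), the Nakayama trace becomes a cyclic, non-degenerate trace $\trc^X_P:\cJ(P,P)\to k$. In other words, $\cJ\simeq\Proj\cC_X$ is a Calabi--Yau category.

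Costello \cite{costello} associates to a Calabi--Yau category an open-closed topological conformal field theory whose boundary labels are the objects of the category. Its value on the circle is the Hochschild complex, and its value on the disk with one incoming interval is the trace. As in \cite[Section~4]{sw}, we refer to \cite{egas,ww} for positive characteristic.

\begin{definition}
The \emph{trace field theory of the cell of $X$} is the field theory $\Phi_X$ associated with $(\cJ,\trc^X)$.
\end{definition}

For the projective cell of a finite tensor category, this is the field theory of \cite{sw}. As there, the \emph{handle element} $\xi_{P,Q}\in\cJ(P,P)$ is the value of $\Phi_X$ on an annulus. One boundary circle of the annulus is free with label $Q$, and the other has label $P$ and carries one outgoing interval. Cutting the annulus into a copairing and a composition gives
\[
\xi_{P,Q}=\sum_iv_iu_i ,
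\]
where $(u_i)$ and $(v_i)$ are bases of $\cJ(P,Q)$ and $\cJ(Q,P)$ with $\trc^X_P(v_iu_j)=\delta_{ij}$.

In \cite[Section~5]{sw}, the trace of $\xi_{P,Q}$ is computed, and so is $\xi_{P,Q}$ itself when $P$ is simple. The classical computation of the Higman map of a symmetric algebra gives $\xi_{P,Q}$ in general. For $P$ in the cell, let $\chi_P:\cJ(P,P)\to k$ be the quotient by the radical. Let $\omega_P\in\cJ(P,P)$ be the unique element with $\trc^X_P(f\omega_P)=\chi_P(f)$ for all $f$.

\begin{proposition}
Let $P$ and $Q$ lie in the cell of $X$, and let $m_{P,Q}$ be the multiplicity of the Duflo object $E$ in $Q^\vee\otimes P$. Then
\[
\xi_{P,Q}=m_{P,Q}\,\omega_P\qquad\text{and}\qquad\trc^X_P(\xi_{P,Q})=m_{P,Q}\quad\text{in }k.
\]
\end{proposition}

\begin{proof}
For $f\in\cJ(P,P)$, cyclicity gives $\trc^X_P(f\xi_{P,Q})=\sum_i\trc^X_P(v_iu_if)$. This is the linear trace of the map $u\mapsto uf$ on $\cJ(P,Q)$. Since $f-\chi_P(f)\id_P$ is nilpotent, this trace equals $\chi_P(f)\dim\cJ(P,Q)$. By Corollary~\ref{corcartan}, $\dim\cJ(P,Q)=m_{P,Q}$. Non-degeneracy gives the first formula, and $f=\id_P$ gives the second.
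\end{proof}

\end{document}
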